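\documentclass[11pt,fleqn]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{rem}[Theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\ok}{\rule{4pt}{6pt}}
\newcommand{\sH}{s\!\mathcal{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Opt}{\mathcal{O}}

\begin{document}

\begin{center}
\textbf{\Large A short proof of the optional splitting formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\begin{center}\textbf{Abstract}\end{center}

Consider the progressive enlargement $\GG$ of a filtration $\FF$ by a random time $\tau$. The optional splitting formula asserts that a $\GG$-optional process agrees with an $\FF$-optional process before $\tau$, and is a measurable function of $\tau$ and of $\FF$-optional processes from $\tau$ onwards. Song proved it under a covering condition by intervals carrying an $\sH$-measure and, for several marked random times, under the density hypothesis. We derive both theorems from one lemma, whose proof uses the Borel--Cantelli lemma, optional sampling and the optional section theorem. The lemma produces a single representative which is valid on all the intervals of the covering, so nothing has to be glued together. It also removes the assumption that these intervals end at $\FF$-stopping times.
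\end{quote}

\noindent\textbf{Keywords:} optional splitting formula, progressive enlargement of filtration, $\sH$-measure, density hypothesis

\noindent\textbf{MSC Classification:} 60G07, 60G44, 91G40.

\section{Introduction}

We work on a probability space $(\Omega,\mathcal{A},\Q)$ with a right-continuous filtration $\FF=(\F_t)_{t\geq0}$, where $\F_0$ contains the negligible sets of $\F_\infty=\vee_t\F_t$. Given a random variable $\tau$ with values in $[0,\infty]$, the progressive enlargement $\GG=(\G_t)_{t\geq0}$ is obtained by adding the negligible sets of $\sigma(\tau)\vee\F_\infty$ to the $\sigma$-algebras
$$
\cap_{s>t}(\F_s\vee\sigma(\tau\wedge s)),\quad t\geq0.
$$
It satisfies the usual conditions. The optional $\sigma$-algebras are written $\Opt(\FF)$ and $\Opt(\GG)$. Identities between processes, and inclusions between random sets, are meant up to an evanescent set.

\subsection{Background}

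The predictable processes of $\GG$ can always be expressed through $\tau$ and the predictable processes of $\FF$ (Jeulin \cite[Lemme (4.4)]{J}). The optional analogue would be that every $\GG$-optional process $Y$ has the form
\begin{equation}\label{osf}
Y=Y'\ind_{[0,\tau)}+Y''(\tau)\ind_{[\tau,\infty)},
\end{equation}
with $Y'$ measurable for $\Opt(\FF)$ and $Y''$ measurable for $\mathcal{B}[0,\infty]\otimes\Opt(\FF)$. Such decompositions are used in models of default risk, for instance in \cite{Pham}. They can fail, as Barlow's example shows \cite{barlow}: if $\tau$ is the last zero of a Brownian motion before it leaves $(-1,1)$, the sign of the excursion starting at $\tau$ is known in $\GG$ at time $\tau$, but is not the value at $\tau$ of an $\FF$-optional process.

Song \cite{Song} named (\ref{osf}) the optional splitting formula and proved two main theorems about it. The first \cite[Theorem 4.8]{Song} assumes that the time after $\tau$ is covered by countably many intervals $(S_j,T_j)$, on each of which an equivalent change of probability turns the $\FF$-martingales into $\GG$-martingales. These probabilities are the $\sH$-measures of Jeanblanc and Song \cite{JS}, which come from the local solution method \cite{local}. The second \cite[Theorems 6.9 and 7.5]{Song} treats several random times, possibly with marks, under the density hypothesis.

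In \cite{Song} the first theorem is reached in stages. The formula is obtained on $[S_j\vee\tau,T_j)$ through a reduction to martingales which uses dual predictable projections. Its validity on the graph of a stopping time is then characterized by an identity between $\sigma$-algebras, and this identity is checked at the times $T_j$ and $\tau$. Finally the right endpoints are attached to the intervals, and the resulting predictable sets are glued by means of Jeulin's formula. The second theorem is proved by computing conditional expectations for one random time, followed by an induction on the number of times.

Two later works are close to ours. Song \cite[Theorem 8.1]{diff} obtains (\ref{osf}) for random times with a differentiable conditional distribution function, by applying \cite{Song} to a dominating Cox model on a product space. Fontana \cite[Section 4]{Fontana} describes the optional $\sigma$-algebra of an initial enlargement under Jacod's hypothesis \cite{Jacod}, starting from a formula for conditional expectations. We know of no other proof of the covering theorem.

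\subsection{The subject of the paper}

We give a direct proof of both theorems. It is enough to split $\ind_{[R,\infty)}$ for a $\GG$-stopping time $R$. Now $\ind_{\{R\leq t\}}$ is the limit of $\ind_{\{R<q\}}$ as $q$ decreases to $t$, and $\{R<q\}$ depends only on $\tau$ and $\F_q$. We approximate this event by a finite union of rectangles $\{\tau\in B\}\cap F$ with $F\in\F_q$, replace each $\ind_F$ by $\Q[F|\F_t]$, and let $q$ decrease to $t$. The resulting process has the required measurability, and its definition involves neither the intervals nor the $\sH$-measures. These serve only to check that it equals $\ind_{[R,\infty)}$. This is why the study of graphs, endpoints and gluing disappears, and why the $T_j$ need not be $\FF$-stopping times, as they are in \cite{Song}.

Several ingredients are borrowed. Lemma \ref{rho} adds a parameter to the classical reduction of a $\GG$-stopping time before $\tau$ (cf. \cite[Chapitre XX, n$^\circ$75]{DMM}). An optional sampling identity like (\ref{sampling}) is already the way in which $\sH$-measures enter \cite[Theorem 4.6 and Lemma 4.7]{Song}. Jointly measurable versions are built as limits of elementary ones in Stricker and Yor \cite{SY}, and the passage to a product space in Section \ref{multi} follows \cite{Jacod,local,diff}. Our contribution is the construction in Lemma \ref{key} and the deduction of both theorems from it.

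No result on enlargement of filtrations is assumed. Besides c\`adl\`ag versions and optional sampling for bounded martingales, we use two facts about a filtration satisfying the usual conditions \cite[Chapitre IV]{DM}.
\begin{enumerate}
\item[(A)] The optional $\sigma$-algebra is generated by the intervals $[R,\infty)$, where $R$ is a stopping time.
\item[(B)] (Optional section.) If an optional set is not evanescent, it contains the graph of a stopping time $V$ with $\Q[V<\infty]>0$.
\end{enumerate}

\subsection{The plan}

Section \ref{def} reduces the problem to stopping times and settles it before $\tau$. Section \ref{suff} contains the main lemma and the covering theorem (Theorem \ref{main}). Section \ref{ex} gives two applications. Section \ref{multi} deduces the theorem on several marked times (Theorem \ref{main2}) from the same lemma, without induction.

\section{Optional splitting formula and stopping times}\label{def}

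\subsection{Definition}

Throughout, $L$ is a random variable with values in a measurable space $(E,\E)$, and the letter $q$ denotes a positive rational number. For a function $y_t(u,\omega)$ of $u\in E$ and $(t,\omega)\in\mathbb{R}_+\times\Omega$, we write $y(L)$ for the process $y_t(L(\omega),\omega)$.

\begin{definition}
Let $D\subset\mathbb{R}_+\times\Omega$. A process $Y$ splits over $L$ on $D$ if $Y=y(L)$ on $D$ for some real $\E\otimes\Opt(\FF)$-measurable function $y$.

The optional splitting formula holds on $D$ if, for every $\GG$-optional $Y$, the identity (\ref{osf}) is true on $D$ for suitable $Y',Y''$. It holds globally if it holds on $\mathbb{R}_+\times\Omega$.
\end{definition}

When $E$ is a single point, splitting over $L$ on $D$ just means agreeing on $D$ with an $\FF$-optional process.

\subsection{Reduction to stopping times}

In this subsection $\GG$ may be any filtration which contains $\FF$ and satisfies the usual conditions.

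\begin{Lemma}\label{mc}
If $\ind_{[R,\infty)}$ splits over $L$ on $D$ for every $\GG$-stopping time $R$, so does every $\GG$-optional process.
\end{Lemma}

\noindent\textbf{Proof.} The processes which split over $L$ on $D$ form an algebra containing the constants. This algebra is closed under pointwise limits: take the upper limit of the functions $y$, and replace it by $0$ where it is infinite. We conclude by (A) and the monotone class theorem. \ok

\begin{Lemma}\label{rho}
Let $R$ and $\kappa$ be random times. Suppose that, for each $q$, the event $\{R<q\}$ agrees almost surely on $\{q<\kappa\}$ with an event of $\sigma(L)\vee\F_q$. Then there is a map $\rho:E\times\Omega\to[0,\infty]$, with $\{\rho<t\}\in\E\otimes\F_t$ for all $t$, such that
$$
\ind_{[R,\infty)}=\ind_{[\rho(L),\infty)}\quad\mbox{on }[0,\kappa).
$$
\end{Lemma}

\noindent\textbf{Proof.} Write the given event as $\{\omega:(L(\omega),\omega)\in A_q\}$ with $A_q\in\E\otimes\F_q$, and put $\rho(u,\omega)=\inf\{q:(u,\omega)\in A_q\}$. Then $\{\rho<t\}=\cup_{q<t}A_q$. For almost every $\omega$ and all $q<\kappa(\omega)$, we have $(L(\omega),\omega)\in A_q$ if and only if $R(\omega)<q$. Hence $\rho(L)\wedge\kappa=R\wedge\kappa$ almost surely. \ok

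\subsection{The formula before $\tau$ and on $\{\tau=0\}$}

Return to the progressive enlargement. For a $\GG$-stopping time $R$ we have $\{R<q\}\in\vee_{t<q}\G_t$, so that
\begin{equation}\label{basic}
\{R<q\}\mbox{ is almost surely equal to an event of }\sigma(\tau\wedge q)\vee\F_q.
\end{equation}

\begin{Cor}\label{before}
Every $\GG$-optional process agrees with an $\FF$-optional process $Y'$ on $[0,\tau)$, and with an $\FF$-optional process $Y^0$ on $\mathbb{R}_+\times\{\tau=0\}$.
\end{Cor}

\noindent\textbf{Proof.} These two sets are of the form $[0,\kappa)$: take $\kappa=\tau$ for the first, and $\kappa=\infty$ on $\{\tau=0\}$, $\kappa=0$ elsewhere, for the second. In both cases $\tau\wedge q$ is constant on $\{q<\kappa\}$. By (\ref{basic}), Lemma \ref{rho} applies with $E$ a single point, and $\rho$ is then a stopping time of the right-continuous filtration $\FF$. Lemma \ref{mc} finishes the proof. \ok

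\section{Sufficient conditions for the optional splitting formula}\label{suff}

\subsection{$\sH$-measure}

\begin{definition}
Let $S,T$ be $\GG$-stopping times. An $\sH$-measure over $(S,T]$ is a probability $\Q'$, equivalent to $\Q$ on $\G_\infty$, such that $X^{S\vee T}-X^S$ is a $(\Q',\GG)$-martingale for every bounded c\`adl\`ag $(\Q,\FF)$-martingale $X$.
\end{definition}

In \cite[Definition 4.3]{Song}, $X^{S\vee T}-X^S$ is required to be a local martingale for every local martingale $X$. This implies the condition above, since a bounded local martingale is a martingale.

\subsection{One representative for all the intervals}

In the next lemma $\GG$ may again be any filtration which contains $\FF$ and satisfies the usual conditions. The only property of $\FF$ that we use is that its bounded martingales have adapted c\`adl\`ag versions.

\begin{Lemma}\label{key}
Let $U$ and $R$ be $\GG$-stopping times. Suppose that $L$ is $\G_U$-measurable and that, for each $q$, the event $\{R<q\}$ is almost surely equal to an event of $\sigma(L)\vee\F_q$. Then there is an $\E\otimes\Opt(\FF)$-measurable function $y$, with values in $[0,1]$, such that
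$$
\ind_{[R,\infty)}=y(L)\quad\mbox{on }[S\vee U,T)
$$
for every pair $S,T$ which admits an $\sH$-measure over $(S,T]$.
\end{Lemma}

\noindent\textbf{Proof.} We first construct $y$. Consider the sets
$$
C_q=\cup_i\,(\{L\in B_{q,i}\}\cap F_{q,i}),
$$
where $(B_{q,i})_i$ is a finite measurable partition of $E$ and $F_{q,i}\in\F_q$. For fixed $q$ they form an algebra which generates $\sigma(L)\vee\F_q$. We can therefore choose one $C_q$ for each $q$ in such a way that $\sum_q\Q[C_q\bigtriangleup\{R<q\}]<\infty$. Let $X^{q,i}$ be a c\`adl\`ag $[0,1]$-valued version of the martingale $\Q[F_{q,i}|\F_t]$, and set
$$
M^q_t(u)=\sum_i\ind_{B_{q,i}}(u)X^{q,i}_t,\qquad
q_n(t)=\frac{\lfloor nt\rfloor+1}{n},\qquad
y_t(u)=\limsup_{n\to\infty}M^{q_n(t)}_t(u).
$$
As $q_n$ is a step function, $y$ is $\E\otimes\Opt(\FF)$-measurable. Since $M^q_q(L)=\ind_{C_q}$ almost surely, the Borel--Cantelli lemma shows that, almost surely,
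\begin{equation}\label{bc}
M^q_q(L)=\ind_{\{R<q\}}\quad\mbox{for all but finitely many }q.
\end{equation}

Now let $\Q'$ be an $\sH$-measure over $(S,T]$, with expectation $\mathbb{E}'$. The process $y(L)\ind_{[U,\infty)}$ is $\GG$-optional, because $\ind_B(L)\ind_{[U,\infty)}$ is so for every $B\in\E$. Hence the subset of $[S\vee U,T)$ on which $y(L)\neq\ind_{[R,\infty)}$ is optional. By (B), it suffices to prove that
$$
y_V(L)=\ind_{\{R\leq V\}}\quad\mbox{almost surely on }\{V<\infty\}
$$
for every stopping time $V$ whose graph lies in $[S\vee U,T)$. For such a $V$, the variable $L$ is $\G_V$-measurable, and $S\leq V<T$ on $\{V<\infty\}$.

Let $X$ be one of the martingales $X^{q,i}$. On $\{V<q\}$, the $(\Q',\GG)$-martingale $X^{S\vee T}-X^S$ equals $X_V-X_S$ at time $V$ and $X_{q\wedge T}-X_S$ at time $q$. Apply optional sampling and cancel the $\G_V$-measurable term $X_S$. This gives
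\begin{equation}\label{sampling}
X_V=\mathbb{E}'[X_{q\wedge T}\,|\,\G_V]\quad\mbox{on }\{V<q\}.
\end{equation}
Write $V_n=q_n(V)$ on $\{V<\infty\}$. The events $\{V<\infty,\ V_n=q,\ L\in B_{q,i}\}$ belong to $\G_V$, are contained in $\{V<q\}$, and partition $\{V<\infty\}$ as $q$ and $i$ vary. Using (\ref{sampling}) on each of them, we get
\begin{equation}\label{cond}
M^{V_n}_V(L)=\mathbb{E}'\big[M^{V_n}_{V_n\wedge T}(L)\ind_{\{V<\infty\}}\,\big|\,\G_V\big]\quad\mbox{on }\{V<\infty\}.
\end{equation}
On this event $V_n>V$ and $V_n\to V<T$. So, almost surely, for all large $n$ we have $V_n<T$ and $V_n$ is not one of the exceptional values in (\ref{bc}). Thus, for all large $n$,
$$
M^{V_n}_{V_n\wedge T}(L)=\ind_{\{R<V_n\}}=\ind_{\{R\leq V\}}.
$$
By dominated convergence under $\Q'\sim\Q$, the right side of (\ref{cond}) tends almost surely on $\{V<\infty\}$ to the $\G_V$-measurable variable $\ind_{\{R\leq V\}}$. The upper limit of the left side is $y_V(L)$. \ok

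\subsection{The covering condition}

\begin{Theorem}\label{main}
Let $S_j,T_j$, $j\in\mathbb{N}$, be $\GG$-stopping times such that an $\sH$-measure exists over each $(S_j,T_j]$. Then the optional splitting formula holds on
$$
[0,\tau)\ \cup\ (\mathbb{R}_+\times\{\tau=0\})\ \cup\ \bigcup_j\,[S_j,T_j).
$$
In particular:
\begin{enumerate}
\item[(a)] if $(\tau,\infty)\subset\cup_j(S_j,T_j)$, it holds on $(\tau,\infty)$;
\item[(b)] if $[\tau,\infty)\cap(0,\infty)\subset\cup_j(S_j,T_j)$, it holds globally.
\end{enumerate}
\end{Theorem}

\noindent\textbf{Proof.} Let $D=\cup_j[S_j\vee\tau,T_j)$. By (\ref{basic}), Lemma \ref{key} applies to every $\GG$-stopping time $R$, with $L=U=\tau$. Its function $y$ does not depend on $j$, so $\ind_{[R,\infty)}$ splits over $\tau$ on $D$. By Lemma \ref{mc}, any $\GG$-optional $Y$ satisfies $Y=z(\tau)$ on $D$ for some $\mathcal{B}[0,\infty]\otimes\Opt(\FF)$-measurable $z$. Take $Y'$ and $Y^0$ from Corollary \ref{before}, and put
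$$
Y''(u)=Y^0\ind_{\{u=0\}}+z(u)\ind_{\{u>0\}}.
$$
Then (\ref{osf}) holds on the stated set. This set contains $(\tau,\infty)$ in case (a), and is all of $\mathbb{R}_+\times\Omega$ in case (b). \ok

\begin{rem}\rm
Statements (a) and (b) are those of \cite[Theorem 4.8]{Song}, without its hypothesis that the $T_j$ are $\FF$-stopping times.
\end{rem}

\section{Examples}\label{ex}

\subsection{Hypothesis $(H)$}

If every $\FF$-martingale is a $\GG$-martingale, $\Q$ itself is an $\sH$-measure over $(0,\infty]$, and the formula holds globally. The formula depends on $\Q$ only through its negligible sets. It is therefore enough that this hypothesis hold under some equivalent probability, as in \cite[Theorem 5.1]{Song}.

\subsection{A local martingale density after $\tau$}

Localizing a change of probability in $\GG$ naturally produces $\GG$-stopping times. Theorem \ref{main} accepts them as they are.

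\begin{Cor}
Let $\eta$ be a strictly positive $\GG$-local martingale with $\eta_0=1$. Suppose that $\eta(X-X^\tau)$ is a $\GG$-local martingale for every bounded $\FF$-martingale $X$. Then the optional splitting formula holds globally.
\end{Cor}

\noindent\textbf{Proof.} Choose bounded stopping times $T_j\uparrow\infty$ such that each $\eta^{T_j}$ is a martingale. The local martingale $\eta^{T_j}(X-X^\tau)^{T_j}$ is dominated by a multiple of $\eta^{T_j}$, hence is a martingale. Since $(X-X^\tau)^{T_j}=X^{\tau\vee T_j}-X^\tau$, the probability $\eta_{T_j}\cdot\Q$ is an $\sH$-measure over $(\tau,T_j]$. The intervals $[\tau,T_j)$ cover $[\tau,\infty)$, and Theorem \ref{main} applies. \ok

\section{Several random times with marks}\label{multi}

\subsection{The filtration and the formula}

Fix a Polish space $K$ and a point $\vartriangle$ of $K$. Let $\tau_1,\ldots,\tau_m$ be random times, with marks $\xi_1,\ldots,\xi_m$ in $K\setminus\{\vartriangle\}$. The path $H_k$ equals $\vartriangle$ on $[0,\tau_k)$ and $\xi_k$ on $[\tau_k,\infty)$. It is a random element of the space $\mathfrak{D}$ of c\`adl\`ag paths in $K$, whose Borel $\sigma$-algebra $\mathcal{D}$ is generated by the coordinates. We write $H_k^t$ for this path stopped at $t$. Let $\GG^*$ be the usual augmentation of the filtration
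$$
\F_t\vee\sigma(H_k(s):k\leq m,\ s\leq t),\quad t\geq0.
$$
Let $\sigma_1\leq\cdots\leq\sigma_m$ be the times $\tau_k$ in increasing order, with $\sigma_0=0$ and $\sigma_{m+1}=\infty$.

\begin{definition}\label{multidef}
The $\GG^*$-optional splitting formula holds if every $\GG^*$-optional process $Y$ can be written
$$
Y=\sum_{i=0}^mY^{(i)}(H_1^{\sigma_i},\ldots,H_m^{\sigma_i})\ind_{[\sigma_i,\sigma_{i+1})},
$$
with $\mathcal{D}^{\otimes m}\otimes\Opt(\FF)$-measurable functions $Y^{(i)}$.
\end{definition}

This is \cite[Definition 7.1]{Song}. If the marks are constant, $\GG^*$ is the progressive enlargement by $\tau_1,\ldots,\tau_m$, and $H_k^{\sigma_i}$ is a Borel function of the variable equal to $\tau_k$ on $\{\tau_k\leq\sigma_i\}$ and to $\infty$ elsewhere. One then obtains the formula without marks of \cite[Definition 6.3]{Song}.

\subsection{Density hypothesis}

\begin{definition}
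The variable $L$ satisfies the density hypothesis if the law of $\omega\mapsto(L(\omega),\omega)$ on $\E\otimes\F_\infty$ is absolutely continuous with respect to $\nu\otimes\Q$, for some probability $\nu$ on $(E,\E)$.
\end{definition}

This holds when the conditional law of $L$ given $\F_\infty$ has a jointly measurable density with respect to $\nu$. It thus covers \cite[Definitions 6.6 and 7.3]{Song}, where $\nu$ is moreover a product measure. The hypothesis passes from $L$ to any measurable function $\phi(L)$, with $\nu$ replaced by its image under $\phi$.

\begin{Lemma}\label{product}
Let $L$ satisfy the density hypothesis, and let $\rho:E\times\Omega\to[0,\infty]$ be such that $\{\rho<t\}\in\E\otimes\F_t$ for all $t$. Then $\ind_{[\rho(L),\infty)}$ splits over $L$ on $\mathbb{R}_+\times\Omega$.
\end{Lemma}

\noindent\textbf{Proof.} Work on $(E\times\Omega,\E\otimes\F_\infty,\nu\otimes\Q)$. Regard $\FF$ as a filtration on this space through the second coordinate; this changes neither its martingales nor its optional processes. Let $\widehat{\GG}$ be the usual augmentation of $(\E\otimes\F_t)_{t\geq0}$. A bounded c\`adl\`ag $\FF$-martingale is a martingale for $(\E\otimes\F_t)_{t\geq0}$ by independence, and then for $\widehat{\GG}$ by right-continuity. So $\nu\otimes\Q$ is an $\sH$-measure over $(0,\infty]$.

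Apply Lemma \ref{key} in $\widehat{\GG}$, with the first coordinate in the role of $L$, and with $R=\rho$, $U=S=0$, $T=\infty$. We obtain an $\E\otimes\Opt(\FF)$-measurable $y$ and a set $N\in\E\otimes\F_\infty$ of $\nu\otimes\Q$-measure zero such that
$$
y_t(u,\omega)=\ind_{\{\rho(u,\omega)\leq t\}}\quad\mbox{for all }t\geq0\mbox{ and }(u,\omega)\notin N.
$$
By the density hypothesis, $(L(\omega),\omega)\notin N$ for almost every $\omega$. \ok

\begin{Theorem}\label{main2}
If $((\xi_1,\tau_1),\ldots,(\xi_m,\tau_m))$ satisfies the density hypothesis, the $\GG^*$-optional splitting formula holds.
\end{Theorem}

\noindent\textbf{Proof.} For $I\subset\{1,\ldots,m\}$, put $L_I=(H_k)_{k\in I}$ and $\kappa_I=\min_{k\notin I}\tau_k$, with $\min\emptyset=\infty$. Being a measurable function of the marked times, $L_I$ satisfies the density hypothesis. If $R$ is a $\GG^*$-stopping time, $\{R<q\}$ is almost surely equal to an event of $\F_q\vee\sigma(H_k(s):k\leq m,\ s\leq q)$. On $\{q<\kappa_I\}$ we have $H_k(s)=\vartriangle$ for $k\notin I$ and $s\leq q$, so this event agrees there with an event of $\sigma(L_I)\vee\F_q$. By Lemmas \ref{rho} and \ref{product}, $\ind_{[R,\infty)}$ splits over $L_I$ on $[0,\kappa_I)$. By Lemma \ref{mc}, any $\GG^*$-optional $Y$ therefore satisfies
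$$
Y=y^I(L_I)\quad\mbox{on }[0,\kappa_I)
$$
for some $\mathcal{D}^{\otimes I}\otimes\Opt(\FF)$-measurable $y^I$.

For $h\in\mathfrak{D}^m$, let $I(h)$ be the set of indices $k$ such that $h_k$ is not the constant path $\vartriangle$. The function $y(h)=y^{I(h)}((h_k)_{k\in I(h)})$ is $\mathcal{D}^{\otimes m}\otimes\Opt(\FF)$-measurable. For $h=(H_1^t,\ldots,H_m^t)$ we have $I(h)=\{k:\tau_k\leq t\}$, so that $t<\kappa_{I(h)}$ and $h_k=H_k$ for $k\in I(h)$. Hence, almost surely,
$$
Y_t=y_t(H_1^t,\ldots,H_m^t)\quad\mbox{for all }t\geq0.
$$
Since $H_k^t=H_k^{\sigma_i}$ for $t\in[\sigma_i,\sigma_{i+1})$, Definition \ref{multidef} is satisfied with $Y^{(i)}=y$ for every $i$. \ok

\begin{rem}\rm
Theorem \ref{main2} contains \cite[Theorem 7.5]{Song} and, by taking constant marks, \cite[Theorem 6.9]{Song}.
\end{rem}

\end{document}
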